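\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\usepackage{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\uu}{\mathsf{u}}
\newcommand{\yy}{\mathsf{y}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\e}{\epsilon}
\newcommand{\tb}{t_{\mathbf b}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Sharp decay for the half-space Boltzmann equation]{Sharp $L^q$ decay for the Boltzmann equation in the half-space with zero Mach number at infinity}
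\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the hard sphere Boltzmann equation in $\R^2\times\R^+$ with a diffusely reflecting wall and the gas at rest at infinity. Chen, Chen and Duan constructed small global solutions that decay almost like $t^{-1}$ and asked for the optimal rate. We prove that a small localized perturbation of the Maxwellian is $O(t^{-2+\frac5{2q}})$ in $L^q_x$ for every $1\le q\le\infty$, and that each of these rates is attained whenever the perturbation has nonzero mass. In particular the sup norm then decays exactly like $t^{-2}$, which is faster than the rate $t^{-3/2}$ of the whole space. The proof reduces the low-frequency resolvent problem to eight ordinary differential equations, treats their diffusive part by energy estimates, and represents the reflected sound wave by real and complex image sources.
\end{abstract}

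\maketitle
\tableofcontents

\section{Introduction}

We study the large-time behavior of a gas that fills $\Omega=\R^2\times\R^+$, is reflected diffusely by the wall, and is at rest at infinity:
\begin{align}\label{op}
\begin{cases}
\partial_tF+v\cdot\nabla_xF=Q(F,F),\\
F|_{x_3=0,\,v_3>0}=c_\mu\mu(v)\int_{u_3<0}F|_{x_3=0}\,|u_3|\dd u,\\
F\to\mu\ \text{ as }x_3\to\infty,\qquad F|_{t=0}=F_0 .
\end{cases}
\end{align}
The unknown $F(t,x,v)\ge0$ is the density of particles, $\mu(v)=(2\pi)^{-3/2}e^{-|v|^2/2}$, and $c_\mu=\sqrt{2\pi}$. The particles are hard spheres:
\[
Q(F,G)=\int_{\R^3}\int_{\mathbb S^2}|(v-u)\cdot n|\,[F(u')G(v')-F(u)G(v)]\dd n\dd u,
\]
with $v'=v-[(v-u)\cdot n]n$ and $u'=u+[(v-u)\cdot n]n$. The substitution $F=\mu+\sqrt\mu f$ turns \eqref{op} into
\begin{equation}\label{feq}
\partial_tf+v\cdot\nabla_xf+\cL f=\Gamma(f,f),\qquad f|_{x_3=0,\,v_3>0}=P_\gamma f,\qquad f|_{t=0}=f_0,
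\end{equation}
where
\begin{gather*}
\Gamma(f,g)=\frac{Q(\sqrt\mu f,\sqrt\mu g)+Q(\sqrt\mu g,\sqrt\mu f)}{2\sqrt\mu},\qquad \cL f=-2\Gamma(\sqrt\mu,f),\\
P_\gamma f=c_\mu\sqrt{\mu(v)}\int_{u_3<0}f\sqrt{\mu(u)}\,|u_3|\dd u .
\end{gather*}

Steady solutions in the half-space describe Knudsen layers \cite{BCN,UYY03,HW}. They are known to be stable when a supersonic flow carries perturbations into the wall \cite{UYY04,SSZ}. At zero Mach number this mechanism is absent. Chen, Chen and Duan \cite{CCD} used diffusion in the two tangential directions instead. They obtained global solutions of \eqref{feq} that decay almost like solutions of the two-dimensional heat equation, and they left the optimal rate as an open problem \cite[Remark 1]{CCD}.

In this paper we find the optimal rate in every Lebesgue space. The wall absorbs heat and tangential momentum, so the diffusive waves are smaller than in the whole space. It conserves mass, and the mass leaves as a sound pulse. The rates that we prove are those of a pulse of height $t^{-2}$ on a shell of radius $c_\infty t$ and thickness $t^{1/2}$, where $c_\infty=\sqrt{5/3}$ is the sound speed.

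The paper is organized as follows. Section \ref{sec:main} states the results and Section \ref{sec:prelim} collects preliminary estimates. Section \ref{sec:red} reduces the resolvent problem to ordinary differential equations, which are analyzed in Section \ref{sec:low}. Section \ref{sec:lin} proves the linear decay estimates and Section \ref{sec:non} the nonlinear ones.

\section{Main results}\label{sec:main}

Write $x=(x_\parallel,x_3)$, and let $\hat f(t,k,x_3,v)$ be the Fourier transform in $x_\parallel\in\R^2$. Fix $w(v)=e^{\theta|v|^2}$ with $0<\theta<\frac14$. Divide $\Omega$ into the unit cubes $\square_n$ of the integer lattice and set
\[
\|f\|_{Y^q}=\Big\|\big(\|wf\|_{L^\infty(\square_n\times\R^3)}\big)_n\Big\|_{\ell^q},\qquad M(f)=\int_\Omega\int_{\R^3}\sqrt\mu f\dd v\dd x .
\]
Thus $\|f\|_{L^q_xL^2_v}\lesssim\|wf\|_{L^q_xL^\infty_v}\le\|f\|_{Y^q}$, and $M(f)$ is the mass of $F-\mu$.

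\begin{theorem}\label{thm:main}
There are $\delta_0,\delta_1,C>0$ with the following property. If $F_0=\mu+\sqrt\mu f_0\ge0$ and
\begin{equation}\label{small}
\|f_0\|_{L^2_{x,v}}+\|wf_0\|_{L^\infty_{x,v}}\le\delta_0,
\end{equation}
then \eqref{feq} has a unique global mild solution with $\|wf\|_{L^\infty}\le\delta_1$. It satisfies $F\ge0$ and
\begin{equation}\label{basic}
\|f(t)\|_{L^2_{x,v}}+(1+t)^{3/4}\|wf(t)\|_{L^\infty_{x,v}}\le C\big(\|f_0\|_{L^2_{x,v}}+\|wf_0\|_{L^\infty_{x,v}}\big).
\end{equation}
If in addition $\|(1+x_3)f_0\|_{Y^1}<\infty$, then there is $C_0$ such that
\begin{equation}\label{upper}
\|f(t)\|_{Y^q}\le C_0(1+t)^{-2+\frac5{2q}}\qquad\text{for all }1\le q\le\infty,\ t\ge0 .
\end{equation}
If moreover $M(f_0)\ne0$, then there are $c_0,t_0>0$ such that
\begin{equation}\label{lower}
\|f(t)\|_{L^q_xL^2_v}\ge c_0\,t^{-2+\frac5{2q}}\qquad\text{for all }1\le q\le\infty,\ t\ge t_0 .
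\end{equation}
\end{theorem}

\begin{remark}
The constants $C_0,c_0,t_0$ depend on $f_0$. The norm $\|(1+x_3)f_0\|_{Y^1}$ need not be small. It is finite if $|wf_0|\le A(1+|x|)^{-r}$ for some $A$ and some $r>4$. No regularity of $f_0$ is assumed.
\end{remark}

The second result covers data that are less localized.

\begin{theorem}\label{thm:less}
Let $f$ be the solution given by Theorem \ref{thm:main} under \eqref{small}.
\begin{itemize}
\item[(i)] If $\|(1+x_3)^af_0\|_{Y^1}<\infty$ with $0\le a\le1$, then $\|wf(t)\|_{L^\infty_{x,v}}=O(t^{-\frac{3+a}2})$.
\item[(ii)] If $\sup_t\|\hat f(t)\|_{L^p_kL^2_{x_3,v}}<\infty$ with $2<p\le\infty$, then $\|wf(t)\|_{L^\infty_{x,v}}=O(t^{-\frac54+\frac1p})$.
\end{itemize}
\end{theorem}

\begin{remark}
Theorem 1 of \cite{CCD} assumes that
$\|\hat f_0\|_{L^1_kL^2_{x_3,v}}+\|w\hat f_0\|_{L^1_kL^\infty_{x_3,v}}+\|\hat f_0\|_{L^p_kL^2_{x_3,v}}$
is small, which implies \eqref{small}. It gives a small solution that satisfies the hypothesis of (ii) and is $O(t^{-1+\frac1p+\varepsilon})$ in $L^1_kL^\infty_{x_3,v}$, hence in the sup norm. So on the same data, (ii) improves the sup-norm rate by more than $t^{-1/4}$. For localized data, \eqref{upper} doubles the best exponent of \cite{CCD}. We do not prove lower bounds when $M(f_0)=0$, and we do not revisit the Gevrey estimates of \cite{CCD}.
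\end{remark}

\subsection{Literature}
In the whole space, the small eigenvalues of the linearized problem were computed by Ellis and Pinsky \cite{EP}. Liu and Yu \cite{LY06} described the three-dimensional Green's function. It contains a sound wave of height $t^{-2}$ and diffusive waves of height $t^{-3/2}$. For the compressible Navier--Stokes equations, the $L^q$ theory of these waves is due to Hoff and Zumbrun \cite{HZ}.

In the half-space, the closest fluid results are those of Kagei and Kobayashi \cite{KK02,KK05}. They derived a solution formula for the linearized compressible Navier--Stokes equations with the no-slip condition, split it into a diffusion wave and a purely diffusive part, and proved $L^q$ estimates for $2\le q\le\infty$. Our division of frequencies follows the same distinction. Du and Wang \cite{DW} obtained pointwise estimates on the half-line.

For linear kinetic equations with one collision invariant and an absorbing wall, Bouin, Mischler and Mouhot \cite{BMM} proved the decay of the Dirichlet heat equation, including the gain from a first moment in $x_3$. Their models have no sound. For the nonlinear Boltzmann equation with walls, the basic tool is the $L^2$--$L^\infty$ method of Guo \cite{G10}. It was combined with the tangential Fourier transform in \cite{CDZ} for an infinite layer and in \cite{CCD} for the half-space.

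\subsection{Strategy of the proof}
Let $\omega$ be the frequency dual to $t$. Only small $(\omega,k)$ affect the rates.

\begin{itemize}\item Reduction.\end{itemize}
The resolvent problem splits exactly into eight ordinary differential equations in $x_3$ and a Knudsen layer, which supplies four boundary conditions. This is a linear version, with parameters, of the center manifold reduction of \cite{LY13,PZ}. The layer is estimated by an energy argument of the type used in \cite{BCN}.

\begin{itemize}\item The diffusive zone $|\omega|\ll|k|$.\end{itemize}
Here the equations behave like the Stokes and heat equations with Dirichlet conditions. We prove that the velocity and temperature are small near the wall and that the microscopic part is small everywhere. By duality, a source gains a factor $t^{-1/2}$ if it has a first moment in $x_3$ or if it is microscopic. The second alternative applies to $\Gamma(f,f)$.

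\begin{itemize}\item The acoustic zone $|\omega|\gtrsim|k|$.\end{itemize}
Here the gain must come from dispersion. Eliminating the viscous and thermal layers leaves a Helmholtz equation with an impedance condition. At leading order this is the classical admittance of an acoustic boundary layer \cite[Chapter 10]{Pi}. The reflection coefficient is not a smooth symbol at grazing incidence. We handle it by complex image sources, a device from acoustics \cite{DG,OGP}, which gives the $L^1$ and $L^\infty$ bounds together.

\section{Preliminary}\label{sec:prelim}

\subsection{Notation}
We use the \emph{bilinear} pairing $\langle f,g\rangle=\int fg\dd v$. The symbol $\|\cdot\|$ is the $L^2$ norm in the space and velocity variables present, and $\|\cdot\|_\nu$, $\|\cdot\|_{1/\nu}$ carry the measures $\nu\dd v$, $\nu^{-1}\dd v$. Put $|f|_{\gamma_\pm}^2=\int_{\mp v_3>0}|f|^2|v_3|\dd v$. The orthogonal projection onto $\ker\cL$ is $\bP$, and $\bP^\perp=I-\bP$. The kernel is spanned by
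\[
\psi_0=\sqrt\mu,\qquad\psi_j=v_j\sqrt\mu\ \ (j=1,2,3),\qquad\psi_4=\tfrac12(|v|^2-5)\sqrt\mu .
\]
On $\Omega$, let $\|f\|_{\ell^qL^r}$ be the $\ell^q$ norm of the sequence $\|f\|_{L^r_x(\square_n;L^2_v)}$, and let
\[
\|g\|_*=\|g\|_{\ell^1L^2}+\|x_3\bP g\|_{L^1_xL^2_v}.
\]
On the half-line we write $x$ for $x_3$ and a prime for $\partial_{x_3}$, and we set
\[
\|g\|_X=\|g\|+\|g\|_{L^1_xL^2_v},\qquad\|g\|_{X_1}=\|g\|_X+\|x\bP g\|_{L^1_xL^2_v}.
\]
With $X^*$ the dual norm of $X$,
\begin{equation}\label{emb}
\|g\|_{L^1_{x_\parallel}X}\lesssim\|g\|_{\ell^1L^2},\qquad\|g\|_{L^1_{x_\parallel}X_1}\lesssim\|g\|_*,\qquad\|f\|_{\ell^\infty L^2}\lesssim\|f\|_{L^\infty_{x_\parallel}X^*}.
\end{equation}
The letter $N$ denotes an arbitrarily large integer.

\subsection{Basic properties of $\cL$ and $\Gamma$}
The following facts are classical; see \cite{Gl,G02,G10}.

\begin{lemma}\label{lem:facts}
We have $\cL=\nu-K$, where $\nu(v)\asymp1+|v|$ and $K$ is bounded and self-adjoint on $L^2_v$. The operator $\cL$ is real, commutes with orthogonal changes of $v$, and satisfies $\langle\cL f,\bar f\rangle\gtrsim\|\bP^\perp f\|_\nu^2$. The kernels of $K$ and of its gain part satisfy
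\[
|\mathbf k(v,u)|\lesssim\frac{e^{-c|v-u|^2}}{|v-u|},\qquad\int|\mathbf k(v,u)|\frac{w(v)}{w(u)}\dd u\lesssim\frac1{1+|v|}.
\]
Moreover $\bP\Gamma(f,g)=0$ and, in the variable $v$,
\[
\|\Gamma(f,g)\|_{1/\nu}\lesssim\|f\|_\nu\|g\|+\|f\|\|g\|_\nu,\qquad\|\nu^{-1}w\Gamma(f,g)\|_\infty\lesssim\|wf\|_\infty\|wg\|_\infty .
\]
The last bound also holds for the gain and loss terms separately.
\end{lemma}

\begin{lemma}[\cite{EP}]\label{lem:EP}
For small $\xi\in\R^3$, the spectrum of $-(\cL+i\xi\cdot v)$ near $0$ consists of three eigenvalues of size $O(|\xi|^2)$ and the two eigenvalues $\pm ic_\infty|\xi|-\gamma_0|\xi|^2+O(|\xi|^3)$, where $\gamma_0>0$.
\end{lemma}

\subsection{The semigroup and its resolvent}
Let $\cW$ be the Hilbert space of functions on $\R^+\times\R^3$ with $\|f\|_\nu^2+\|v_3f'\|_{1/\nu}^2<\infty$. Its elements have traces $f(0)\in L^2(|v_3|\dd v)$. Put $\cB F=(F-P_\gamma F)|_{v_3>0}$. Then
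\begin{equation}\label{flux}
\langle v_3F,\psi_0\rangle=\int_{v_3>0}v_3\psi_0\,\cB F\dd v,
\end{equation}
and when this flux vanishes,
\begin{equation}\label{bdry}
\langle v_3F,\bar F\rangle=|\cB F|_{\gamma_-}^2-|(I-P_\gamma)F|_{\gamma_+}^2 .
\end{equation}
Define $\mathcal A_k=ik\cdot v_\parallel+v_3\partial_x+\cL$ on those $f\in\cW$ with $\cB f(0)=0$ and $\mathcal A_kf\in L^2$. By \eqref{bdry},
\begin{equation}\label{energy}
\re(\mathcal A_kf,f)\gtrsim\|\bP^\perp f\|_\nu^2+|(I-P_\gamma)f(0)|_{\gamma_+}^2 .
\end{equation}
The equation $(1+\mathcal A_k+K)f=g$ is solved by integration, first for $v_3<0$ and then for $v_3>0$. Since $K$ is bounded, $\mathcal A_k$ is m-accretive. Let
\[
S_k(t)=e^{-t\mathcal A_k},\qquad R(\lambda,k)=(\lambda+\mathcal A_k)^{-1},
\]
and let $S(t)$ be the corresponding contraction semigroup on $L^2(\Omega\times\R^3)$. The reflection $v\mapsto-v$ conjugates $\mathcal A_k$ and $S(t)$ to their adjoints.

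Fix $b_0>0$ with $b_0(1+|v|)\le\nu(v)/2$. If $|\nabla_x\Phi|\le b_0$, the energy identity for $e^\Phi f$ gives
\begin{equation}\label{speed}
\|e^\Phi S(t)g\|\le e^{\|K\|t}\|e^\Phi g\| .
\end{equation}
The same holds for $S_k(t)$ when $\Phi=\Phi(x_3)$.

\begin{lemma}\label{lem:coarse}
Let $\zeta=(i\omega,k)\neq0$ with $\omega,k$ real. Then $R(i\omega,k)$ exists, and $f=R(i\omega,k)g$ satisfies
\begin{equation}\label{coarse}
\frac{|\zeta|^2}{1+|\zeta|^2}\|f\|^2+\|\bP^\perp f\|_\nu^2\lesssim\|f\|\|g\|+\|g\|^2 .
\end{equation}
Moreover, for each $\zeta_1>0$ and uniformly in $k$,
\begin{equation}\label{expk}
\|S_k(t)\|\lesssim e^{-c\frac{|k|^2}{1+|k|^2}t},\qquad\int_{|\zeta|\ge\zeta_1}\|R(i\omega,k)g\|^2\dd\omega\le C_{\zeta_1}\|g\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Take $f$ in the domain and $g=(i\omega+\mathcal A_k)f$. Extend $f$ and $g$ to $x<0$ by $(x,v_3)\mapsto(-x,-v_3)$. The extension of $f$ has a jump $j(v)$ at $x=0$, and $\|v_3j\|_{1/\nu}\lesssim|(I-P_\gamma)f(0)|_{\gamma_+}$. Denote the Fourier transform in $x$ by a tilde, and put $\xi=(k,\xi_3)$. Then
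\[
i(\omega+\xi\cdot v)\bP\tilde f=\tilde g+v_3j-(\cL+i\omega+i\xi\cdot v)\bP^\perp\tilde f .
\]
By compactness, $\|(\omega+\xi\cdot v)\psi\|_{1/\nu}\gtrsim(|\omega|+|\xi|)\|\psi\|$ for $\psi\in\ker\cL$. Hence
\[
\|\bP\tilde f\|\lesssim\|\bP^\perp\tilde f\|_\nu+\frac{\|\tilde g\|+\|\bP^\perp\tilde f\|_\nu+\|v_3j\|_{1/\nu}}{|\zeta|+|\xi_3|}.
\]
Squaring, integrating in $\xi_3$ and using \eqref{energy}, we get \eqref{coarse}. So $\|f\|\lesssim(1+|\zeta|^{-2})\|g\|$. A spectral point of $-\mathcal A_k$ on the imaginary axis would be an approximate eigenvalue, so the resolvent exists.

Wei's theorem \cite{Wei} states that $\|e^{-tA}\|\le e^{\pi/2-t\Psi}$ if $A$ is m-accretive and $\|(A+i\omega)f\|\ge\Psi\|f\|$ for all real $\omega$. This gives the first bound in \eqref{expk}. The second follows from $R(i\omega,k)=(I+R(i\omega,k))R(1+i\omega,k)$ and Plancherel's theorem for $e^{-t}S_k(t)g$.
\end{proof}

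\subsection{A local $L^\infty$ estimate}
Let $\tb=x_3/v_3$ if $v_3>0$, and $\tb=\infty$ otherwise. A mild solution of the linear problem with source $G$ is a function with $wf$ bounded on finite time intervals and
\begin{align}\label{mild}
f(t,x,v)={}&\mathbf 1_{t<\tb}e^{-\nu t}f_0(x-tv,v)+\mathbf 1_{t\ge\tb}e^{-\nu\tb}P_\gamma f(t-\tb,x-\tb v,v)\notag\\
&+\int_0^{\min(t,\tb)}e^{-\nu\tau}(Kf+G)(t-\tau,x-\tau v,v)\dd\tau .
\end{align}
It exists by iteration if $wf_0$ and $\nu^{-1}wG$ are bounded. The next lemma is the argument of \cite{G10} with a spatial weight.

\begin{lemma}\label{lem:local}
Fix $t_*\ge0$ and $x_*\in\Omega$, and put $\Phi(t,x)=e^{-b_0(t_*-t)-b_0|x-x_*|}$. With suprema taken over $0\le t\le t_*$ and all $x,v$,
\[
\|\Phi wf\|_\infty\lesssim\|\Phi(0)wf_0\|_\infty+\|\Phi\nu^{-1}wG\|_\infty+\int_0^{t_*}\!\!\int_\Omega\Phi\|f\|_{L^2_v}\dd x\dd t .
\]
\end{lemma}

\begin{proof}
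Let $H=\Phi w|f|$, and let $\mathcal E$ be the right side. Put $H_\rho=\int_{|u|\le\rho}H\dd u$, and let $H_\rho^-$ be the supremum on the wall of the same integral restricted to $u_3<0$. Along a characteristic, $\Phi$ changes by a factor of at most $e^{\nu\tau/2}$ in time $\tau$. So by \eqref{mild} and Lemma \ref{lem:facts}, for every $\varepsilon>0$ there are $\rho$ and $C_\varepsilon$ with
\[
H(t,x,v)\le C\mathcal E+\varepsilon\|H\|_\infty+C_\varepsilon\int_0^{\min(t,\tb)}e^{-c\tau}H_\rho(t-\tau,x-\tau v)\dd\tau+C_\varepsilon\mathbf 1_{v_3>0}H_\rho^- .
\]
Integrate over $|v|\le\rho'$. In the time integral, the range $\tau\le\tau_0$ contributes at most $C_{\rho,\rho'}\tau_0\|H\|_\infty$. The range $\tau\ge\tau_0$ contributes at most $C_\rho\tau_0^{-3}\mathcal E$, by the substitution $v\mapsto x-\tau v$.

The last term is absent for $v_3<0$. Choosing $\varepsilon$ and then $\tau_0$ small, we obtain $H_{\rho'}^-\le\varepsilon'\|H\|_\infty+C_{\rho',\varepsilon'}\mathcal E$ for all $\rho',\varepsilon'>0$. Using this for the last term, we get the same bound for $H_{\rho'}$ at every point, and then for $H$ itself. Take $\varepsilon'=\frac12$.
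\end{proof}

\section{Reduction to ordinary differential equations}\label{sec:red}

For $\zeta=(\lambda,k)\in\C^3$ put $B_\zeta=\lambda+ik\cdot v_\parallel$. We consider
\begin{equation}\label{res}
v_3f'+(\cL+B_\zeta)f=g\in L^2,\qquad f\in\cW,\qquad\cB f(0)=0 .
\end{equation}
For $j=1,2,4$ let $\beta_j=\cL^{-1}(v_3\psi_j)\in L^2_\nu$ and $d_j=\langle\cL\beta_j,\beta_j\rangle>0$; note that $d_1=d_2$. Let $\cG$ be the eight-dimensional space of the functions
\[
U=p\psi_0+\sum_{j=1}^4u_j\psi_j+\sum_{j=1,2,4}J_j\beta_j .
\]
We write $u_\parallel=(u_1,u_2)$, $W=(u_1,u_2,u_4)$ and $J=(J_1,J_2,J_4)$. The coordinates $p$ and $u_4$ are the pressure and the temperature. Put $[f,g]=\langle v_3f,g\rangle$. By parity and Gaussian integration, the only nonzero pairings of basis vectors are
\[
[\psi_0,\psi_3]=1,\qquad[\psi_j,\beta_j]=d_j .
\]
So the form is nondegenerate on $\cG$, and $L^2_\nu=\cG\oplus\cH$ with $\cH=\{\phi:[\phi,\cG]=0\}$. Let $\Pi_0$ be the projection onto $\cG$ along $\cH$; it is bounded on $L^2(|v_3|\dd v)$. For $\phi\in\cH$ we have $\bP\phi=-\Pi_0\bP^\perp\phi$, so $\cL$ is coercive on $\cH$. Since $\cL\cG\subset v_3\cG$, we also have $\langle\cL\cH,\cG\rangle=0$.

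In this section and the next, $O(a)U$ denotes a linear map of norm $\lesssim|a|$, holomorphic in the parameters, applied to $U$. In a differential equation, $O(a)g$ acts on $g(x)\in L^2_v$. Elsewhere it acts on $g\in L^2(\R^+\times\R^3)$.

\begin{lemma}\label{lem:red}
For small $\zeta$ there are holomorphic families $\iota_\zeta:\cG\to L^2_\nu$, $A_\zeta:\cG\to\cG$ and $C_\zeta:L^2_{1/\nu}\to\cG$ with $\iota_0=I$ and
\begin{equation}\label{inv}
(\cL+B_\zeta)\iota_\zeta+v_3\iota_\zeta A_\zeta=0,
\end{equation}
such that the following holds. Every solution of \eqref{res} has the form $f=\iota_\zeta U+\phi$, where $U=C_\zeta(v_3f)\in H^1(\R^+;\cG)$ and $U'=A_\zeta U+C_\zeta g$. In coordinates,
\begin{align}
u_3'&=-\lambda(p-u_4)-ik\cdot u_\parallel+\langle g,\psi_0\rangle+O(|\zeta|^2)U+O(|\zeta|)g,\label{e1}\\
p'&=-\lambda u_3+O(|\zeta|)J+O(|\zeta|^2)U+O(1)g,\label{e2}\\
d_jJ_j'&=-\lambda u_j-ik_jp+O(|\zeta|^2)U+O(1)g,\qquad j=1,2,\label{e3}\\
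d_4J_4'&=-\lambda(\tfrac52u_4-p)+O(|\zeta|^2)U+O(1)g,\label{e4}\\
W'&=-J+O(|\zeta|)U+O(1)g.\label{e5}
\end{align}
The boundary values and the remainder $\phi\in\cW$ satisfy
\begin{equation}\label{bc}
(W(0),\phi)=O(1)(J(0),g)+O(|\zeta|)p(0),\qquad u_3(0)=O(|\zeta|)(J(0),g)+O(|\zeta|^2)p(0).
\end{equation}
All these maps are equivariant under simultaneous orthogonal changes of $k$ and $v_\parallel$, and $A_\zeta$ anticommutes with the reflection $v_3\mapsto-v_3$.
\end{lemma}

\begin{proof}
\textit{Step 1: solution of \eqref{inv}.}
At $\zeta=0$ take $A_0\psi_j=0$ and $A_0\beta_j=-\psi_j$. We seek $\iota_\zeta=I+\jmath$ with $\jmath:\cG\to\cH$. The linearization of \eqref{inv} at $\zeta=0$ is
\[
(\dot\jmath,\dot A)\mapsto\cL\dot\jmath+v_3\dot\jmath A_0+v_3\dot A\in\operatorname{Hom}(\cG,L^2_{1/\nu}).
\]
Testing against $\cG$ determines $\dot A$. Testing against $\cH$ determines $\dot\jmath$ by the Lax--Milgram theorem, first on the $\psi_j$ and then on the $\beta_j$. So the implicit function theorem applies, and its uniqueness statement gives the symmetries. Testing \eqref{inv} against $e\in\cG$ yields
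\begin{equation}\label{Aexp}
[A_\zeta U,e]=-\langle(\cL+B_\zeta)U,e\rangle+O(|\zeta|^2)U .
\end{equation}

\textit{Step 2: the equation for $U$.}
Write $\iota=\iota_\zeta$. Define $C_\zeta$ by $[\iota C_\zeta g,\iota e]=\langle g,\iota e\rangle$ for all $e\in\cG$, and put $\Pi_\zeta=C_\zeta v_3$. Let $U=\Pi_\zeta f$ and $\phi=f-\iota U$, so that $[\phi,\iota\cG]=0$. Since $\cL+B_\zeta$ is symmetric for the bilinear pairing, \eqref{inv} gives
\[
[\iota U',\iota e]-\langle g,\iota e\rangle=-\langle f,(\cL+B_\zeta)\iota e\rangle=[f,\iota A_\zeta e]=[\iota U,\iota A_\zeta e]=[\iota A_\zeta U,\iota e].
\]
Thus $U'=A_\zeta U+C_\zeta g$. Take $e=\psi_0,\psi_3,\psi_j,\psi_4,\beta_j$ in \eqref{Aexp}, and use $\langle\psi_0,\psi_4\rangle=-1$, $\langle\psi_4,\psi_4\rangle=\frac52$ and parity. This gives \eqref{e1}--\eqref{e5}.

\textit{Step 3: the boundary conditions.}
For $\phi\in\cW$ and $\alpha=\sum_{j=1}^4\alpha_j\psi_j$, define
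\[
\mathcal K_\zeta(\phi,\alpha)=\big(v_3\phi'+(\cL+B_\zeta)\phi,\ \Pi_\zeta\phi,\ \cB(\phi(0)+\iota_\zeta\alpha)\big)\in L^2_xL^2_{1/\nu}\times H^1(\R^+;\cG)\times L^2_{\gamma_-}.
\]
We claim that $\mathcal K_0$ is bounded below. After subtracting $\Pi_0\phi$, we may assume that $\phi$ takes values in $\cH$. Put $F=\phi(0)+\alpha$, and let $g_0$ be the first component. By \eqref{flux}, $|\alpha_3|=|[F,\psi_0]|\lesssim|\cB F|_{\gamma_-}$. So we may also assume $\alpha_3=0$. Then $[\alpha,\bar\alpha]=0$, whence $[\phi(0),\overline{\phi(0)}]=[F,\bar F]$. The energy identity, \eqref{bdry} and coercivity on $\cH$ give
\[
\|\phi\|_\nu^2+|(I-P_\gamma)F|_{\gamma_+}^2\lesssim\|g_0\|_{1/\nu}^2+|\cB F|_{\gamma_-}^2 .
\]
This controls $v_3\phi'$, and it controls $F-P_\gamma F$ in $L^2(|v_3|\dd v)$. Since $\Pi_0F=\alpha$ and $P_\gamma F\in\C\psi_0$, it also controls $\alpha$. The claim follows. Therefore $(\mathcal K_0^*\mathcal K_\zeta)^{-1}\mathcal K_0^*$ is a holomorphic, equivariant left inverse of $\mathcal K_\zeta$ for small $\zeta$.

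For a solution of \eqref{res}, take $\alpha_j=u_j(0)$. Then
\[
\mathcal K_\zeta(\phi,\alpha)=\Big(g-v_3\iota C_\zeta g,\ 0,\ -\cB\iota\big(p(0)\psi_0+\textstyle\sum_jJ_j(0)\beta_j\big)\Big).
\]
As $\cB\psi_0=0$, the left inverse gives the first part of \eqref{bc}. Finally, $0=[f(0),\psi_0]=u_3(0)+[\phi(0),\psi_0]$. Hence $u_3(0)=[\phi(0),(\iota-I)\psi_0]$, which gives the second part.
\end{proof}

\section{The resolvent at low frequency}\label{sec:low}

\subsection{The diffusive zone}
Put $\varrho=(\omega^2+|k|^4)^{1/4}$.

\begin{lemma}\label{lem:par}
There is $0<\delta<1$ such that, for small $k\ne0$ and $|\omega|\le\delta|k|$, the operator $R=R(i\omega,k)$ satisfies
\[
\|R\|_{L^2\to L^2}\lesssim\varrho^{-2},\qquad\|R\|_{X\to L^2}+\|R\|_{L^2\to X^*}\lesssim\varrho^{-3/2},\qquad\|R\|_{X_1\to L^2}\lesssim|k|^{-1/2}.
\]
\end{lemma}

\begin{proof}
Let $f=Rg$ with $\|g\|=1$, and put $E=(\|f\|+1)^{1/2}$. Note that $|\zeta|\lesssim|k|$, and that $\Pi_0\bP f$ has no $J$ component. By \eqref{coarse} and \eqref{e1}--\eqref{e5},
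\begin{equation}\label{p1}
\|J\|+|k|\|U\|+\|U'\|\lesssim E,\qquad\|U\|\lesssim E^2 .
\end{equation}
We use the inequality $\sup|a|^2\le2\|a\|\|a'\|$ repeatedly. With \eqref{bc} it gives
\begin{equation}\label{p2}
|J(0)|+|W(0)|+\|\phi\|+|k|^{1/2}|p(0)|+|k|^{-1}|u_3(0)|\lesssim E .
\end{equation}

\textit{Step 1: the pressure.}
Put $D=1+|k|E+|\omega|\|U\|$. By \eqref{e2}--\eqref{e4},
\[
\|p'\|+|k|\|J\|\lesssim D,\qquad\|J'\|\lesssim D+|k|\|p\| .
\]
Multiply \eqref{e3} by $\overline{ik_jp}$, sum over $j=1,2$, and integrate by parts:
\[
|k|^2\|p\|^2\lesssim D|k|\|p\|+|k|\|J\|\|p'\|+|k||J(0)||p(0)|\lesssim D(D+|k|\|p\|).
\]
Therefore
\begin{equation}\label{p3}
|k|\|p\|+\|p'\|+\|J'\|\lesssim D .
\end{equation}

\textit{Step 2: the $L^2$ bound.}
Multiply \eqref{e2}, \eqref{e3}, \eqref{e4} by $\bar u_3$, $\bar u_j$, $\bar u_4$ respectively, add, and integrate. After integration by parts, the terms $J_j'\bar u_j$ contribute $O(E^2)$ by \eqref{p1} and \eqref{p2}. So do the error terms. The terms with the pressure gradient give
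\[
\int_0^\infty(ikp\cdot\bar u_\parallel+p'\bar u_3)\dd x=-\int_0^\infty p\,\overline{(ik\cdot u_\parallel+u_3')}\dd x-p(0)\overline{u_3(0)} .
\]
By \eqref{e1}, \eqref{p1} and \eqref{p2}, this is $O(|\omega|\|p\|\|U\|+E^2)$. We have thus bounded $|\omega|\sum_j\|u_j\|^2$. Adding the $p$ and $J$ components and using \eqref{p3}, we find
\[
|\omega|\|U\|^2\lesssim|\omega|\|p\|\|U\|+E^2\lesssim\delta D\|U\|+E^2\lesssim\delta|\omega|\|U\|^2+E^2 .
\]
Fix $\delta$ small. Then $\varrho\|f\|\lesssim\varrho(\|U\|+\|\phi\|)\lesssim E$. Hence $\|f\|+\|U\|\lesssim\varrho^{-2}$, $E\lesssim\varrho^{-1}$ and $D\lesssim1$.

\textit{Step 3: pointwise bounds.}
Now \eqref{p1}, \eqref{p3} and \eqref{bc} give
\[
\sup|U|\lesssim\varrho^{-3/2},\qquad\sup|p|\lesssim|k|^{-1/2},\qquad\sup|J|+|W(0)|+|u_3(0)|+\|\phi\|\lesssim\varrho^{-1/2}.
\]
Since $|k|\le\varrho$, we have $|U'(x)|\lesssim\varrho^{-1/2}+\|g(x)\|_{L^2_v}$. Also $\|\bP^\perp\iota U(x)\|_{L^2_v}\lesssim|J(x)|+|k||U(x)|$. Therefore
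\[
\frac{|U(x)|}{1+x}+\|\bP^\perp\iota U(x)\|_{L^2_v}\lesssim|k|^{-1/2}.
\]
So $R$ maps $L^2$ into $X^*$ with norm $O(\varrho^{-3/2})$, and into the dual of $X_1$ with norm $O(|k|^{-1/2})$. The adjoint of $R(i\omega,k)$ is $R(-i\omega,k)$ conjugated by $v\mapsto-v$, so duality gives the remaining bounds.
\end{proof}

\subsection{The acoustic zone}
Put $N_0=2/\delta$. We use the complex parameters $(s,\eta)$ defined by
\[
\lambda=s^2,\qquad k=\lambda\eta,\qquad|s|\ll1,\quad|\eta|<2N_0 .
\]
In this subsection, $O(\cdot)$ is holomorphic in $(s,\eta)$, including at $s=0$. Set
\[
\bn=(i\eta_1,i\eta_2,-1),\qquad\cM=\operatorname{diag}(1,1,\tfrac52),\qquad\Lambda=\big(\operatorname{diag}(d_1,d_2,d_4)^{-1}\cM\big)^{1/2}.
\]

\begin{lemma}\label{lem:diag}
For $s\ne0$ there are linear coordinates $V=(\pp,\uu,Z_-,Z_+)\in\C\times\C\times\C^3\times\C^3$ on $\cG$ with
\begin{equation}\label{coord}
\begin{gathered}
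p=\pp+O(s)V,\qquad u_3=(1+O(s))\uu+O(s)(Z_-,Z_+),\\
W=Z_-+Z_+-\cM^{-1}\bn\,\pp+O(s)V,\qquad J=O(s)V,
\end{gathered}
\end{equation}
in which the equations and boundary conditions of Lemma \ref{lem:red} become
\begin{gather}
Z_\pm'=\pm s\Lambda_\pm Z_\pm+s^{-1}O(1)g,\qquad\pp'=-\lambda\uu+g_1,\qquad\uu'=-\lambda z^2\pp+g_2,\label{diag}\\
Z_-(0)=O(1)(\pp(0),\uu(0),Z_+(0),g),\qquad\uu(0)+sh\,\pp(0)=g_3 .\label{imp}
\end{gather}
Here $\Lambda_\pm=\Lambda+O(s)$, $(g_1,g_2)=O(1)g$ and $g_3=O(s)(Z_+(0),g)$. Furthermore $z^2=\eta\cdot\eta+\kappa^2/\lambda^2$, where $\kappa$ is a holomorphic function of $s$ alone with
\begin{equation}\label{kappa}
\kappa=\frac\lambda{c_\infty}-\frac{\gamma_0\lambda^2}{c_\infty^3}+O(s^6).
\end{equation}
Finally, $h=h(s,z^2)$ is holomorphic and $h(0,0)>0$.
\end{lemma}

\begin{proof}
\textit{Step 1: block diagonalization.}
Put $\widetilde W=W+\cM^{-1}\bn p$ and $Z^0_\mp=\frac12(\widetilde W\pm s^{-1}\Lambda^{-1}J)$. In the variables $V^0=(p,u_3,Z^0_-,Z^0_+)$, equations \eqref{e1}--\eqref{e5} read
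\begin{equation}\label{scaled}
\begin{aligned}
p'&=-s^2u_3+O(s^3)V^0+O(1)g,\\
u_3'&=-s^2\big[(\tfrac35+\eta\cdot\eta)p+\bn\cdot(Z_-^0+Z_+^0)\big]+O(s^4)V^0+O(1)g,\\
(Z^0_\pm)'&=\pm s\Lambda Z_\pm^0+O(s^2)V^0+s^{-1}O(1)g .
\end{aligned}
\end{equation}
The matrix of this system is $s\widetilde A(s,\eta)$, where $\widetilde A$ is holomorphic and $\widetilde A(0,\eta)=\operatorname{diag}(0,0,-\Lambda,\Lambda)$. Let $\pi_i(s,\eta)$, $i=1,2,3$, be its Riesz projections for the eigenvalues near $0$, near those of $-\Lambda$, and near those of $\Lambda$. Define
\[
\mathcal T=\sum_i\pi_i(s,\eta)\pi_i(0,\eta)=I+O(s),\qquad V^0=\mathcal TV .
\]
Then $\mathcal T^{-1}\widetilde A\mathcal T$ is block diagonal. The sources of $(\pp,\uu)$ are $O(1)g$, because $\mathcal T^{-1}-I=O(s)$.

The reflection $v_3\mapsto-v_3$ fixes $p$, reverses $u_3$ and exchanges $Z^0_\pm$. It anticommutes with $\widetilde A$, and so commutes with $\mathcal T$. Hence the first block is off-diagonal, and $u_3$ has no $\pp$ component. To first order in $s$, the first block is the compression of $\widetilde A$ to $(p,u_3)$. Thus
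\[
\pp'=-\lambda a\uu+O(1)g,\qquad\uu'=-\lambda b\pp+O(1)g,\qquad a=1+O(s),\quad b=\tfrac35+\eta\cdot\eta+O(s).
\]
We rename $a\uu$ as $\uu$ and put $z^2=ab$. This proves \eqref{coord} and \eqref{diag}.

\textit{Step 2: the impedance.}
Insert a homogeneous solution with only a $Z_-$ component into the second line of \eqref{scaled}. This identifies the coefficient of $Z_-$ in $u_3$:
\[
u_3=(1+O(s))\uu+s\,\bn\cdot\Lambda^{-1}Z_-+O(s^2)Z_-+O(s)Z_+ .
\]
By \eqref{bc}, $W(0)=O(s)V(0)+O(1)g$ and $u_3(0)=O(s^3)V(0)+O(s^2)g$. The first relation and \eqref{coord} give
\[
Z_-(0)=\cM^{-1}\bn\,\pp(0)+O(s)(\pp(0),\uu(0))+O(1)(Z_+(0),g).
\]
Substituting this into the second relation, we obtain \eqref{imp}, with
\[
h|_{s=0}=\bn\cdot\Lambda^{-1}\cM^{-1}\bn=-\sqrt{d_1}\,\eta\cdot\eta+(\tfrac25)^{3/2}\sqrt{d_4}.
\]
This is positive when $\eta\cdot\eta=-\frac35$. By equivariance, $h$ is invariant under real orthogonal changes of $\eta$. It is therefore a holomorphic function of $(s,\eta\cdot\eta)$.

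\textit{Step 3: the dispersion relation.}
For small $(\lambda,\xi)\in\C\times\C^3$, the operator $\lambda+i\xi\cdot v+\cL$ is invertible after compression to the range of $\bP^\perp$. So it has a kernel in $L^2_\nu$ exactly when a holomorphic $5\times5$ determinant vanishes. By rotation invariance this determinant has the form $\Delta(\lambda,\xi\cdot\xi)$, and $\Delta(\lambda,0)=\lambda^5$.

By \eqref{inv}, an eigenvector of the first block gives such a kernel with $\xi=(k,\pm i\lambda z)$. Hence $\Delta(\lambda,\lambda^2(\eta\cdot\eta-z^2))=0$. For fixed $s\ne0$ the zeros of $\Delta(\lambda,\cdot)$ are isolated, so $z^2-\eta\cdot\eta$ does not depend on $\eta$. Call it $\kappa^2/\lambda^2$, with $\kappa=s^2(c_\infty^{-1}+O(s))$.

For small $r>0$ solve $\kappa(s)=ir$. Then $s^2$ is an eigenvalue of $-(\cL+irv_3)$. By Lemma \ref{lem:EP}, $s^2=c_\infty\kappa+\gamma_0\kappa^2+O(s^6)$ along this curve, and hence for all small $s$. This is \eqref{kappa}.
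\end{proof}

We return to real frequencies: $\lambda=i\omega$ with $\omega>0$ small, $s=e^{i\pi/4}\sqrt\omega$, and $|k|\le N_0\omega$. Negative $\omega$ are covered by $\overline{R(i\omega,k)g}=R(-i\omega,-k)\bar g$. By \eqref{kappa},
\begin{equation}\label{signs}
\re\kappa\asymp\omega^2,\qquad\im\kappa\asymp\omega,\qquad\im\kappa^2\asymp\omega^3 .
\end{equation}
Put $m=\sqrt{|k|^2+\kappa^2}$ and $z=m/\lambda$. Then $m$ lies in the open first quadrant, and
\begin{equation}\label{msize}
\re m\,\im m\asymp\omega^3,\qquad|s|\lesssim|z|\lesssim1 .
\end{equation}
The equation $z+sh(s,z^2)=0$ has a root $z_*=-h(0,0)s+O(s^2)$. Writing $h(s,z^2)-h(s,z_*^2)=(z^2-z_*^2)h_1(s,z^2)$, we have
\begin{equation}\label{factor}
z+sh=(z-z_*)\big(1+s(z+z_*)h_1(s,z^2)\big).
\end{equation}
The number $m_*=\lambda z_*$ depends only on $\omega$, and
\begin{equation}\label{mstar}
m_*=h(0,0)\,e^{-i\pi/4}\omega^{3/2}(1+O(s)).
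\end{equation}
Since $m$ is in the first quadrant, $|m-m_*|\gtrsim|m|$. So $|z+sh|\gtrsim|z|$.

For dyadic $\e$, consider the block $\omega\asymp\e$, $|k|\le N_0\omega$. A \emph{symbol} is a Banach space valued function on the block with $\|\partial_{\omega,k}^\alpha\fa\|\le C_\alpha\e^{-|\alpha|}$, where the $C_\alpha$ do not depend on $\e$ or on other parameters. By Cauchy's estimates, bounded holomorphic functions on $\{0<|s|\ll1,\ |\arg s|<\frac\pi3,\ |\eta|<2N_0\}$ are symbols. For $\ell\ge0$ put
\[
\Theta_1=e^{-m\ell},\qquad\Theta_2=\frac\lambda me^{-m\ell},\qquad\Theta_3=\frac{m_*}{m-m_*}\,\frac\lambda me^{-m\ell}.
\]

\begin{lemma}\label{lem:rep}
Let $\|g\|_X\le1$ and $R(i\omega,k)g=\iota U+\phi$. On each block, $\iota U(x)\in L^2_v$ for every $x$, and $\phi\in L^2_{x,v}$, are superpositions of terms
\[
\e^{-1/2}\fa\qquad\text{and}\qquad\fa\,\Theta_j\quad(j=1,2,3),
\]
where $\fa$ is a symbol. The superpositions are integrals against measures of bounded total mass. Neither the measures nor the values of $\ell$ depend on $(\omega,k)$. Moreover
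\begin{equation}\label{sizes}
\begin{gathered}
\sup(|\pp|+|\uu|)\lesssim|z|^{-1},\qquad\sup|Z_\pm|\lesssim|s|^{-1},\qquad\|Z_\pm\|\lesssim|s|^{-3/2},\qquad\|\phi\|\lesssim1,\\
\|R(i\omega,k)g\|^2\lesssim\omega^{-3/2}+\frac1{\omega|m|}.
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
For $|\arg s|<\frac\pi3$ we have $|e^{-s\Lambda_\pm x}|\le e^{-c|s|x}$, so these matrices are symbols, uniformly in $x\ge0$. Since $V\in L^2$,
\begin{align*}
Z_+(x)&=-s^{-1}\int_x^\infty e^{-s\Lambda_+(y-x)}O(1)g(y)\dd y,\\
Z_-(x)&=e^{-s\Lambda_-x}Z_-(0)+s^{-1}\int_0^xe^{-s\Lambda_-(x-y)}O(1)g(y)\dd y .
\end{align*}
In particular, $sZ_+(x)$ and $g_3$ are symbols. The functions $\yy_\pm=z\pp\pm\uu$ satisfy $\yy_\pm'=\mp m\yy_\pm+zg_1\pm g_2$. With \eqref{imp}, this gives
\begin{gather*}
\yy_-(x)=-\int_x^\infty e^{-m(y-x)}(zg_1-g_2)\dd y,\qquad\pp(0)=\frac{g_3+\yy_-(0)}{z+sh},\\
\yy_+(x)=e^{-mx}\big(2z\pp(0)-\yy_-(0)\big)+\int_0^xe^{-m(x-y)}(zg_1+g_2)\dd y .
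\end{gather*}
So $\pp=(\yy_++\yy_-)/(2z)$ and $\uu=(\yy_+-\yy_-)/2$ are superpositions of terms
\[
\frac{\fa_1+\fa_2z}{z}e^{-m\ell}\quad\text{and}\quad\frac{\fa_1+\fa_2z}{z+sh}e^{-m\ell},\qquad\ell\in\{x,\,x+y,\,|x-y|\}.
\]
The measure is $\|g(y)\|_{L^2_v}\dd y$ or a point mass, and we have used that $z^2$ is a symbol. For the same reason, the reciprocal of the last factor in \eqref{factor} has the form $\fa_1+\fa_2z$: multiply numerator and denominator by that factor with $z$ replaced by $-z$. Since
\[
\frac1{z-z_*}=\frac1z+\frac{z_*}{z(z-z_*)},
\]
all these terms are sums of terms $\fa\Theta_j$. The representation of $Z_-$, $\iota U$ and $\phi$ now follows from \eqref{imp}, \eqref{coord} and \eqref{bc}.

The same formulas and Minkowski's inequality give the first line of \eqref{sizes}. They also give $\|\pp\|^2+\|\uu\|^2\lesssim|z|^{-2}(\re m)^{-1}$, which is $O((\omega|m|)^{-1})$ by \eqref{msize}.
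\end{proof}

\subsection{Kernel estimates by image sources}

\begin{lemma}\label{lem:ker}
Let $\fa$ be a symbol supported in a block. Let $\mathsf K(t,x_\parallel)$ be the inverse Fourier transform of $\fa\Theta_j$ in $(\omega,k)$. Then, uniformly in $\ell\ge0$,
\[
\|\mathsf K(t)\|_{L^1(\R^2)}\lesssim\frac{\e}{(1+\e^2|t|)^N},\qquad\|\mathsf K(t)\|_{L^\infty(\R^2)}\lesssim\frac{\e^3}{(1+\e|t|)(1+\e^2|t|)^N}.
\]
\end{lemma}

\begin{proof}
By continuity we may take $\ell>0$.

\textit{Step 1: inversion in $k$.}
Sommerfeld's formula for the Helmholtz kernel is
\[
\frac1{(2\pi)^2}\int_{\R^2}e^{ik\cdot x_\parallel}\frac{e^{-m\ell}}m\dd k=\frac{e^{-\kappa r}}{2\pi r},\qquad r=\sqrt{|x_\parallel|^2+\ell^2}.
\]
Both sides extend holomorphically to $\re\ell>0$. This inverts $\Theta_2$. Differentiating in $\ell$, we see that $\Theta_1$ is the transform of $\frac{\ell}{2\pi r^3}(1+\kappa r)e^{-\kappa r}$. For $\Theta_3$ we use $\im m>0$ and \eqref{mstar} to write
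\[
\Theta_3=-i\int_0^\infty m_*e^{-i\vartheta m_*}\,\frac\lambda me^{-m(\ell-i\vartheta)}\dd\vartheta .
\]
By \eqref{mstar}, $m_*e^{-i\vartheta m_*}$ is $\e^{3/2}e^{-c\e^{3/2}\vartheta}$ times a symbol in $\omega$, and this factor has bounded integral in $\vartheta$. So $\Theta_3$ is a superposition of terms like $\Theta_2$, with $\ell$ replaced by $\ell-i\vartheta$. In all cases $r=r_1-ir_2$ with $r_1,r_2\ge0$.

\textit{Step 2: inversion in $\omega$.}
By \eqref{signs}, $\re(\kappa r)\gtrsim\e^2r_1+\e r_2$. By \eqref{kappa}, the $n$-th $\omega$-derivative of $\kappa r-i\omega r_1/c_\infty$ is $O(\e^{-n}(\e^2r_1+\e r_2))$. Let $b(\omega)$ be a symbol supported in $\omega\asymp\e$. Integration by parts against $e^{i\omega(t-r_1/c_\infty)}$ gives
\[
\Big|\int e^{i\omega t-\kappa r}b(\omega)\dd\omega\Big|\lesssim\frac{\e\,e^{-c(\e^2r_1+\e r_2)}}{(1+\e|c_\infty t-r_1|)^{2N}}\lesssim\frac{\e}{(1+\e|c_\infty t-r|)^N(1+\e^2|t|)^N}.
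\]
Let $\mathsf K^0$ be the inverse transform of $\tilde\chi(\omega/\e)\Theta_j$, where the cutoff equals $1$ on the support of $\fa$. Then $(1+\e^2|t|)^N|\mathsf K^0|$ is bounded by a superposition of the functions
\[
\mathsf k_r=\frac{\e^2}{|r|}(1+\e|c_\infty t-r|)^{-N}.
\]
For $j=1$ there is the extra term $\e\ell r^{-3}(1+\e|t|)^{-N}\mathbf 1_{r\le1/\e}$, whose norm in $L^1(\R^2)$ is $O(\e(1+\e|t|)^{-N})$.

\textit{Step 3: the norms.}
As $|x_\parallel|$ increases, $r^2$ moves along a horizontal line. So $r$ describes a curve along which $r_1$ and $r_2$ are monotone. The length of this curve inside any disc is at most four times the radius. After integration in the angle, $\mathrm dx_\parallel$ becomes $2\pi|r||\mathrm dr|$. Hence
\[
\|\mathsf k_r\|_{L^1(\R^2)}=2\pi\e^2\int(1+\e|c_\infty t-r|)^{-N}|\mathrm dr|\lesssim\e .
\]
Where $|r|\ge\max(\e^{-1},c_\infty|t|/2)$, we have $\mathsf k_r\lesssim\e^3(1+\e|t|)^{-1}$. On the complement, $1+\e|c_\infty t-r|\gtrsim1+\e|t|$, so that part has $L^1$ norm $O(\e(1+\e|t|)^{-1})$.

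Finally, $\mathsf K$ is the convolution of $\mathsf K^0$ with the inverse transform of $\fa$, which is $O(\e^3(1+\e|t|+\e|x_\parallel|)^{-N'})$ for every $N'$. Young's inequality, applied to each of the parts above, gives both bounds.
\end{proof}

\section{Sharp decay for the linear problem}\label{sec:lin}

\begin{proposition}\label{prop:lin}
For all $t\ge0$,
\begin{gather}
\|S(t)g\|\lesssim(1+t)^{-3/4}\|g\|_{\ell^1L^2},\qquad\|S(t)g\|_{\ell^\infty L^2}\lesssim(1+t)^{-3/4}\|g\|,\label{L2}\\
\|S(t)g\|_{\ell^\infty L^2}\lesssim(1+t)^{-2}\|g\|_*,\label{Linf}\\
\|S(t)g\|_{L^1_xL^2_v}\lesssim(1+t)^{1/2}\|g\|_* .\label{L1}
\end{gather}
Moreover there is $c_*>0$ such that, for every $g\in\ell^1L^2$,
\begin{equation}\label{Llow}
\liminf_{t\to\infty}t^{3/4}\|S(t)g\|\ge c_*|M(g)| .
\end{equation}
\end{proposition}

\begin{proof}
For $t\le1$ the upper bounds follow from contractivity and \eqref{speed}, so let $t\ge1$. We write $R=R(i\omega,k)$.

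\textit{Step 1: proof of \eqref{L2}.}
Let $0<|k|\le1$ and $\|g\|_X\le1$. Use \eqref{expk}, Lemma \ref{lem:par} and \eqref{sizes} in the three zones. For a small $\omega_0$,
\[
\int_\R\|Rg\|^2\dd\omega\lesssim1+\int_\R\varrho^{-3}\dd\omega+\int_{\delta|k|<\omega<\omega_0}\Big(\omega^{-3/2}+\frac1{\omega|m|}\Big)\dd\omega\lesssim\frac1{|k|}.
\]
For the last term, substitute $\tau=(-\re\kappa^2)^{1/2}$. Then $\tau\asymp\omega$, $\mathrm d\tau/\mathrm d\omega\asymp1$ and $|m|^2\ge||k|^2-\tau^2|$, so the integral scales like $|k|^{-1}$.

The function $\|S_k(t)g\|$ is nonincreasing. So Plancherel's theorem gives $t\|S_k(t/2)g\|^2\lesssim|k|^{-1}$, and then \eqref{expk} gives $\|S_k(t)g\|^2\lesssim(t|k|)^{-1}e^{-c|k|^2t}$. Integrate in $k$ and use \eqref{emb}; the range $|k|\ge1$ decays exponentially. This is the first bound in \eqref{L2}, and the second is its dual.

\textit{Step 2: decomposition.}
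For $k\ne0$, Fourier inversion gives, in the weak sense,
\[
S_k(t)=\frac1{2\pi t}\int_\R e^{i\omega t}R^2\dd\omega,\qquad\partial_\omega R=-iR^2 .
\]
Let $\chi_0(\omega,k)$ be a smooth cutoff to a small neighborhood of $0$. Let $\chi$ be smooth, equal to $1$ on $[-\frac12,\frac12]$ and supported in $[-1,1]$. Insert the partition
\[
\chi_{\rm h}=1-\chi_0,\qquad\chi_{\rm d}=\chi_0\,\chi\big(\tfrac\omega{\delta|k|}\big),\qquad\chi_{\rm a}=\chi_0-\chi_{\rm d},
\]
and write accordingly $S=S_{\rm h}+S_{\rm d}+S_{\rm a}$.

In $S_{\rm h}$ we integrate by parts $N$ times. Each resulting term contains $R^j$ with $j\ge2$, and $|(R^jg,g')|\lesssim\|Rg\|\|R^*g'\|$ on the support of $\chi_{\rm h}$. By \eqref{expk} and its adjoint version,
\begin{equation}\label{Sh}
\|S_{\rm h}(t)g\|\lesssim t^{-N}\|g\| .
\end{equation}

\textit{Step 3: the diffusive part.}
On the support of $\chi_{\rm d}$ we have $\varrho^2\lesssim|k|$, so $|\partial_\omega^n\chi_{\rm d}|\lesssim\varrho^{-2n}$. By Lemma \ref{lem:par},
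\[
\|\partial_\omega^nR^2\|_{X_1\to X^*}\lesssim|k|^{-1/2}\varrho^{-3/2-2n},\qquad\|\partial_\omega^nR^2\|_{X_1\to L^2}\lesssim|k|^{-1/2}\varrho^{-2-2n}.
\]
Decompose smoothly into pieces with $\varrho\asymp\e$, where $|\omega|\lesssim\e^2$ and $|k|\lesssim\e$, and integrate by parts in $\omega$. Take the $L^1_k$ norm of the first bound and the $L^2_k$ norm of the second. With \eqref{emb} we get
\begin{equation}\label{Sd}
\begin{aligned}
\|S_{\rm d}(t)g\|_{\ell^\infty L^2}&\lesssim t^{-1}\sum_\e\e^2(1+\e^2t)^{-N}\|g\|_*\lesssim t^{-2}\|g\|_*,\\
\|S_{\rm d}(t)g\|&\lesssim t^{-1}\sum_\e\e^{1/2}(1+\e^2t)^{-N}\|g\|_*\lesssim t^{-5/4}\|g\|_* .
\end{aligned}
\end{equation}

\textit{Step 4: the acoustic part, and proof of \eqref{Linf}.}
One integration by parts shows that the multiplier of $S_{\rm a}(t)$ is
\[
\frac1{2\pi}\int e^{i\omega t}\big(\chi_{\rm a}-it^{-1}\partial_\omega\chi_{\rm a}\big)R\dd\omega .
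\]
Decompose dyadically in $|\omega|\asymp\e$. On each block the bracket is $1+(\e t)^{-1}$ times a symbol. Apply Lemma \ref{lem:rep} to $g(y_\parallel,\cdot)$ for each $y_\parallel$. The terms $\e^{-1/2}\fa$ have kernels with sup norms adding up to at most
\begin{equation}\label{Sa1}
\sum_\e\big(1+\tfrac1{\e t}\big)\e^{5/2}(1+\e t)^{-N}\lesssim t^{-5/2}.
\end{equation}
By Lemma \ref{lem:ker}, the terms $\fa\Theta_j$ contribute at most
\begin{equation}\label{Sa2}
\sum_\e\big(1+\tfrac1{\e t}\big)\frac{\e^3}{(1+\e t)(1+\e^2t)^N}=\frac1t\sum_\e\frac{\e^2}{(1+\e^2t)^N}\lesssim t^{-2}.
\end{equation}
These bounds hold for $\iota U(x_3)$ in $L^2_v$, uniformly in $x_3$, and for $\phi$ in $L^2_{x_3,v}$. So they hold in $X^*$. Integrating in $y_\parallel$ and using \eqref{emb}, \eqref{Sh} and \eqref{Sd}, we obtain \eqref{Linf}.

\textit{Step 5: proof of \eqref{L1}.}
The norm $\|\cdot\|_*$ is additive over cubes. So we may assume that $g$ is supported in one cube and $\|g\|_*=1$. Let $\mathcal O$ be the part of $\Omega$ within distance $C_1t$ of this cube. For large $C_1$, \eqref{speed} shows that the $L^1_xL^2_v$ norm of $S(t)g$ outside $\mathcal O$ is $O(1)$.

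In $\mathcal O$, by \eqref{Sh}, \eqref{Sd} and the Cauchy--Schwarz inequality, $S_{\rm h}+S_{\rm d}$ contributes $O(t^{3/2}t^{-5/4})$. The terms in \eqref{Sa1}, and those in \eqref{Sa2} with $\e\le1/t$, add up to $O(t^{-5/2})$ in $\ell^\infty L^2$. They contribute $O(t^{1/2})$.

For the remaining terms we use the $L^1(\R^2)$ bound of Lemma \ref{lem:ker}. The variable $x_3$ ranges over an interval of length $O(t)$. This costs a factor $t$ for $\iota U$ and a factor $t^{1/2}$ for $\phi$. The total is at most
\[
Ct\sum_\e\e(1+\e^2t)^{-N}\lesssim t^{1/2}.
\]

\textit{Step 6: proof of \eqref{Llow}.}
By \eqref{L2} and density, we may assume that $g$ has compact support, contained in $\{x_3\le x_0\}$, and that $M=M(g)\ne0$. Let $k\to0$ with $2c_\infty|k|\le\omega\le3c_\infty|k|$, and consider $R\hat g(k)$. In this step, $O(\cdot)$ and $o(\cdot)$ are ordinary bounds that may depend on $g$, while the constants in $\gtrsim$ and $\asymp$ do not. In this range $|z|\asymp1$ and $\re m\asymp|k|^2$.

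By \eqref{sizes} and \eqref{coord}, $p$, $u_3$ and $J$ are $O(1)$, and $U=O(|s|^{-1})$. By \eqref{bc} and \eqref{e5}, $W=O(1)$ on $[0,x_0]$. Then \eqref{bc} and \eqref{e1} give
\[
u_3(x_0)=\int_0^{x_0}\langle\hat g(k),\psi_0\rangle\dd x+o(1)=M+o(1).
\]
Since $Z_+(x_0)=0$, \eqref{coord} shows that $Z_-(x_0)=O(1)$, and then that $\uu(x_0)=M+o(1)$. For $x\ge x_0$ we have $\uu(x)=e^{-m(x-x_0)}\uu(x_0)$. So the $L^2$ norm of $\uu$ on $x>|k|^{-2}$ is $\gtrsim|M||k|^{-1}$. By \eqref{sizes}, $Z_\pm$ and $\phi$ are $o(|k|^{-1})$ in $L^2$. Integrating over this range of $\omega$ and using Plancherel's theorem, we get for small $k$
\[
\int_0^\infty\|\mathbf 1_{x>|k|^{-2}}S_k(\tau)\hat g(k)\|^2\dd\tau\gtrsim|M|^2|k|^{-1}.
\]

Put $c_1=b_0/(2\|K\|)$. By \eqref{speed}, the times $\tau\le c_1|k|^{-2}$ contribute $o(1)$. By \eqref{expk}, the later times contribute at most $C|k|^{-2}\|S_k(c_1|k|^{-2})\hat g(k)\|^2$. By monotonicity in time, for large $t$,
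\[
\|S_k(t)\hat g(k)\|^2\gtrsim|M|^2|k|\qquad\text{whenever }0<|k|^2\le c_1/t .
\]
Integration in $k$ gives $\|S(t)g\|^2\gtrsim|M|^2t^{-3/2}$.
\end{proof}

\section{Global well-posedness and sharp nonlinear decay}\label{sec:non}

We first record two estimates for a microscopic source.

\begin{lemma}\label{lem:duh}
Let $f$ solve the linear problem with a source $G$ such that $\bP G=0$. For $0\le T\le t$,
\begin{align}
\|f(t)-S(t-T)f(T)\|^2&\lesssim\int_T^t\|G(\tau)\|_{1/\nu}^2\dd\tau,\label{d1}\\
\|f(t)-S(t/2)f(t/2)\|_{\ell^\infty L^2}&\lesssim\sup_{t/2\le\tau\le t}\|G(\tau)\|_{1/\nu}.\label{d2}
\end{align}
\end{lemma}

\begin{proof}
The first bound follows from \eqref{energy} and $|(G,f)|\le\|G\|_{1/\nu}\|\bP^\perp f\|_\nu$. For the second, split Duhamel's integral into the ranges $t-\tau\le1$ and $2^j\le t-\tau\le2^{j+1}$. The first range is bounded by \eqref{d1}. In the others, factor out $S(2^j)$. By \eqref{L2} and \eqref{d1}, they are at most $C2^{-3j/4}2^{j/2}\sup\|G\|_{1/\nu}$, which is summable.
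\end{proof}

\begin{proposition}\label{prop:exist}
Under \eqref{small}, the existence, uniqueness and positivity statements of Theorem \ref{thm:main} hold, as does \eqref{basic}. Moreover, for $1\le q\le\infty$,
\begin{equation}\label{upgrade}
\|f(t)\|_{Y^q}\lesssim e^{-b_0t}\|f_0\|_{Y^q}+\int_0^te^{-b_0(t-\tau)}\|f(\tau)\|_{\ell^qL^1}\dd\tau .
\end{equation}
\end{proposition}

\begin{proof}
Let $\mathcal N(f)$ be the supremum in $t$ of the left side of \eqref{basic}. For the linear problem with $\bP G=0$, Lemma \ref{lem:duh}, \eqref{L2} and Lemma \ref{lem:local} give
\[
\mathcal N(f)\lesssim\|f_0\|+\|wf_0\|_\infty+\sup_t(1+t)^{3/4}\big(\|G(t)\|_{1/\nu}+\|\nu^{-1}wG(t)\|_\infty\big).
\]
For $G=\Gamma(f_1,f_2)$, the last term is $O(\mathcal N(f_1)\mathcal N(f_2))$ by Lemma \ref{lem:facts}. The contraction principle gives a solution that satisfies \eqref{basic}.

Let $d$ be the difference of two solutions with $\|wf\|_\infty\le\delta_1$. Apply \eqref{mild} first for $v_3<0$, which controls the boundary term, and then for $v_3>0$. We obtain
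\[
\sup_{[0,T]}\|wd\|_\infty\le C(T+\delta_1)\sup_{[0,T]}\|wd\|_\infty .
\]
For small $\delta_1$, iteration over short time intervals gives $d=0$.

For positivity, write the equation as $(\partial_t+v\cdot\nabla_x+\nu_F)F=Q_+(F,F)$, where $Q_+$ is the gain term and $\nu_F\ge\nu/2$. Let $F_-$ be the negative part of $F$. Then
\[
Q_+(F,F)\ge-Q_+(|F|,F_-)-Q_+(F_-,|F|),\qquad|F|\le\mu+\sqrt\mu|f| .
\]
By Lemma \ref{lem:facts}, $d=F_-/\sqrt\mu$ satisfies the same inequality as above. Hence $F_-=0$.

Finally, $\|\Phi\nu^{-1}w\Gamma(f,f)\|_\infty\lesssim\delta_0\|\Phi wf\|_\infty$, so the source term in Lemma \ref{lem:local} can be absorbed. Let $x_*$ run over the centers of the cubes and use Young's inequality for sequences. This gives \eqref{upgrade}.
\end{proof}

From now on $G=\Gamma(f,f)$, and constants may depend on $f_0$. Since $\bP G=0$, Lemma \ref{lem:facts} gives
\begin{equation}\label{Gb}
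\|G\|_{1/\nu}\lesssim\|wf\|_\infty\|f\|,\qquad\|G\|_*=\|G\|_{\ell^1L^2}\lesssim\|f\|_{Y^2}^2 .
\end{equation}
By \eqref{basic}, \eqref{Gb}, \eqref{d2}, \eqref{L2} and \eqref{upgrade}, for every $\sigma\ge0$,
\begin{equation}\label{transfer}
\|f(t)\|\lesssim(1+t)^{-\sigma}\quad\Longrightarrow\quad\|G(t)\|_{1/\nu}+\|wf(t)\|_\infty\lesssim(1+t)^{-\sigma-3/4}.
\end{equation}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:less}}]
Let $t\ge1$.

\textit{Step 1: $L^2$ decay when $f_0\in Y^1$.}
Suppose $\|f(t)\|\lesssim(1+t)^{-\sigma}$; this holds for $\sigma=0$. By \eqref{upgrade}, $\|f(t)\|_{Y^2}$ obeys the same bound. In Duhamel's formula, use \eqref{L2} for $\tau\le T\le t/2$ and \eqref{d1} for $\tau\ge T$. With \eqref{Gb} and \eqref{transfer},
\[
\|f(t)\|\lesssim t^{-3/4}\Big(1+\int_0^T(1+\tau)^{-2\sigma}\dd\tau\Big)+(1+T)^{-1/4-\sigma}.
\]
If $\sigma<\frac12$, the choice $T=\frac12t^{3/(5-4\sigma)}$ replaces $\sigma$ by $\frac{3(1+4\sigma)}{4(5-4\sigma)}$. The successive values are
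\[
0,\quad\tfrac3{20},\quad\tfrac3{11},\quad\tfrac{69}{172},\quad\tfrac{42}{73}>\tfrac12 .
\]
For the last value, the choice $T=t/2$ gives $\sigma=\frac34$. By \eqref{upgrade}, \eqref{transfer} and \eqref{Gb},
\begin{equation}\label{Gdecay}
\|f(t)\|_{Y^2}\lesssim(1+t)^{-3/4},\qquad\|G(t)\|_*\lesssim(1+t)^{-3/2},\qquad\|G(t)\|_{1/\nu}\lesssim(1+t)^{-9/4}.
\end{equation}

\textit{Step 2: proof of (i).}
Split $f_0$ at $x_3=\sqrt t$. The lower part has $\|\cdot\|_*$ norm $O(t^{(1-a)/2})$, and we apply \eqref{Linf} to it. The upper part has $\ell^1L^2$ norm $O(t^{-a/2})$, and we apply the two bounds of \eqref{L2} in succession. Thus $\|S(t)f_0\|_{\ell^\infty L^2}\lesssim t^{-(3+a)/2}$. By \eqref{Linf}, \eqref{d2} and \eqref{Gdecay},
\[
\|f(t)-S(t)f_0\|_{\ell^\infty L^2}\lesssim t^{-2}\int_0^{t/2}\|G(\tau)\|_*\dd\tau+t^{-9/4}\lesssim t^{-2}.
\]
Now (i) follows from \eqref{upgrade}.

\textit{Step 3: proof of (ii).}
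By \eqref{expk} and H\"older's inequality in $k$, we have $\|S(t/2)f(t/2)\|\lesssim t^{-1/2+1/p}$. If $\|f(t)\|\lesssim(1+t)^{-\sigma}$, then \eqref{d1} and \eqref{transfer} give
\[
\|f(t)\|\lesssim t^{-1/2+1/p}+t^{-1/4-\sigma}.
\]
Starting from $\sigma=0$, two iterations reach $\sigma=\frac12-\frac1p$. Then \eqref{transfer} gives (ii).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
In view of Proposition \ref{prop:exist}, it remains to prove \eqref{upper} and \eqref{lower}. The case $q=\infty$ of \eqref{upper} is Theorem \ref{thm:less}(i) with $a=1$. By \eqref{L1} and \eqref{Gdecay},
\[
\|f(t)\|_{L^1_xL^2_v}\lesssim(1+t)^{1/2}\Big(\|f_0\|_*+\int_0^t\|G(\tau)\|_*\dd\tau\Big)\lesssim(1+t)^{1/2}.
\]
So \eqref{upgrade} gives the case $q=1$. The other cases follow by H\"older's inequality for sequences.

Since $f(t)$ is bounded in $Y^1$ on finite time intervals, we may test the equation with $\sqrt\mu$. By \eqref{flux} no mass crosses the wall, so $M(f(T))=M(f_0)$ for all $T$. For $t\ge2T\ge2$, \eqref{L2}, \eqref{d1} and \eqref{Gdecay} give
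\[
\|f(t)-S(t-T)f(T)\|\lesssim t^{-3/4}T^{-1/2}+t^{-7/4}.
\]
Apply \eqref{Llow} to $g=f(T)$, and then let $T\to\infty$. We obtain
\[
\liminf_{t\to\infty}t^{3/4}\|f(t)\|\ge c_*|M(f_0)|,
\]
which is \eqref{lower} for $q=2$.

For $q>2$, interpolate the $L^2_xL^2_v$ norm between $L^1_xL^2_v$ and $L^q_xL^2_v$. For $q<2$, interpolate it between $L^q_xL^2_v$ and $L^\infty_xL^2_v$. The exponent $-2+\frac5{2q}$ is affine in $1/q$. So the lower bound for $q=2$ and the upper bounds for $q=1$ and $q=\infty$ give \eqref{lower} for every $q$. The weight of $L^q_xL^2_v$ in these interpolations is at least $\frac12$, so $c_0$ can be chosen independent of $q$.
\end{proof}

\end{document}
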